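# Where Counting Ends: Monadic Second-Order Logic Is a Maximal Decidable Logic over Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Rabin's theorem has no proper decidable extension that is closed under Boolean connectives, set quantification, and relativization. Let $L$ be an arbitrary set of labeled infinite binary trees, and let MSO[$L$] extend monadic second-order logic (MSO) by a test whether an embedded tree belongs to $L$. We prove that MSO[$L$] is decidable if and only if $L$ is regular. The proof rests on a Myhill–Nerode-style characterization of the regular languages of infinite trees by a finiteness condition and a continuity condition on *sets* of contexts. If either condition fails, we simulate first-order logic over finite graphs. If both hold for $L$ and its complement, we construct a tree automaton. Consequently, an extension of MSO by generalized quantifiers is decidable over all tree-interpretable classes exactly if the new quantifiers can be effectively eliminated over trees.

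## 1 Introduction

*Monadic second-order logic* is decidable over labeled infinite binary trees [16], and hence over all classes of structures interpretable in them. Since MSO can say little about quantities, much effort has gone into extending this result. *Cardinality constraints* make the logic undecidable [14]. Herrmann, Peth, and Rudolph [13] recover decidability with the logic ωMSO⋈BAPA, which controls how set variables may enter Presburger constraints. Their logic defines non-regular properties. It is closed under conjunction, disjunction, existential set quantification, and MSO-interpretations, but not under negation.

Extensions that keep the full syntax of MSO have followed a common pattern. The *unbounding quantifier* [7], the *almost-sure path quantifier* [4], and *index quantifiers* [15] lead to undecidability, each by its own argument. *Modulo counting* and quantifiers for *infinite cardinalities* [2] preserve decidability, but add no expressive power over the binary tree. This raises the question whether any feature at all can be added to MSO without syntactic restrictions, so that the result is both stronger and decidable.

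Over words, the answer is negative. This was shown by Zetzsche, Kuske, and Lohrey for finite words [20]. For ω-words, Bojańczyk, Kelmendi, Stefański, and Zetzsche [5] proved that adding any non-regular language with a neutral letter makes MSO undecidable. Both proofs use that a suitable congruence of finite index implies regularity.

Over infinite trees, this step breaks down: Bojańczyk and Klin [6] found a non-regular language recognized by an algebra that is finite in every sort. Blumensath's *regular tree algebras* [3] capture the right languages, but have regularity built into their definition. Colcombet, Doumane, and Kuperberg [9] study the passage from finite algebras to automata for languages of *regular* trees. To our knowledge, no counterpart of the result of [5] was known for infinite trees.

We prove this counterpart, with no definability or topological assumption on the added language. We introduce MSO[$L$] and two conditions on $L$ (Section 3), and show that violating either leads to undecidability (Section 4). The conditions yield a closure operator with finitely many closed sets (Section 5). From these sets we build *tile automata*, which establish regularity (Section 6). We then derive maximality results for automaton models and for logics over tree-interpretable classes (Section 7). Finally, we apply the theorem to quantitative properties of sets of executions (Section 8).

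Several ideas are adapted from earlier work. Our preorder is a version of Arnold's congruence [1] for sets of terms. Trading a branching letter for unary loops by means of maximal contexts is an idea from [9], although we use no result of that paper. Comparing numbers through boundedness comes from [7]. Interpreting theories up to nowhere dense sets follows Gurevich and Shelah [12].

## 2 Preliminaries

A **tree** over a finite alphabet $\Sigma$ is a map $\xi\colon\{0,1\}^*\to\Sigma$. We write $u\preceq v$, and say that $v$ is *below* $u$, if $u$ is a prefix of $v$. A set of trees is *regular* if it is MSO-definable. A tree is *regular* if it has finitely many distinct subtrees. We use three classical results.

- **(R)** MSO is decidable over the binary tree, and every nonempty regular language contains a regular tree [16, 17].
- **(P)** Every MSO-definable set of ω-words is recognized by a deterministic parity automaton [18]. Its states carry priorities, and it accepts if the largest priority seen infinitely often is even.
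- **(T)** Consider equality-free first-order sentences over one binary predicate. No decidable set of such sentences contains all valid ones while excluding all that have a finite countermodel (Trakhtenbrot's inseparability theorem, see [8]).

A **term** over a finite set $V$ of variables is a finite or infinite binary tree. Its inner nodes have two children and labels from $\Sigma$. Its leaves, called *holes*, have labels from $V$. A variable may occur any number of times, including zero or infinitely many. Thus trees are the terms over $\emptyset$. A term is *guarded* if its root is not a hole, and *unary* if it is over $\{\square\}$. A set of terms is guarded or unary if all its members are.

For **substitution**, let $A$ and $B_x$ be sets of terms. Then $A[x:=B_x]_x$, or briefly $A[\bar B]$, consists of all terms obtained from a member of $A$ by replacing each $x$-hole with a member of $B_x$. *Different holes are filled independently.* This operation is associative and monotone. For unary $C$, we write $CA$ for $C[\square:=A]$ and $Cx$ for $C\{x\}$. We let $a(A,B)=\{a(s,s')\mid s\in A,\ s'\in B\}$.

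A **system** $S$ has finitely many *vertices* and *exits*. It assigns to each vertex $v$ a guarded set $S(v)$ of terms over the vertices and exits. A *derivation* from $v$ starts with the variable $v$ and keeps replacing every hole labeled by a vertex $w$ with some member of $S(w)$. The *value* $[\![S]\!]_v$ is the set of terms over the exits that arise as limits of derivations. For guarded unary $P$, let $P^\omega$ be the value of the one-vertex system $y\mapsto Py$.

Let $S$ have no exits, and fix a vertex $v$. Turn $v$ into an exit named $\square$, and let $R_w$ be the resulting value at $w\ne v$. Put $R_v=\{\square\}$. These *return sets to $v$* do not depend on $S(v)$. Cutting derivations at the occurrences of $v$ gives

$$[\![S]\!]_v=(S(v)[\bar R])^\omega\qquad\text{and}\qquad [\![S]\!]_w=R_w\,[\![S]\!]_v. \tag{1}$$

## 3 Syntax and Semantics of MSO[L]

Fix any set $L$ of trees over $\Sigma$. We allow $L$ to be tested on trees obtained by skipping nodes. This is the tree analogue of a neutral letter.

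**Definition 1 (MSO[$L$]).** A *skeleton* is the image $Y$ of a map $e\colon\{0,1\}^*\to\{0,1\}^*$ with $e(u)d\preceq e(ud)$ for all $u$ and all $d\in\{0,1\}$. The logic MSO[$L$] extends MSO over the binary tree by atoms $\mathsf L(Y,(X_a)_{a\in\Sigma})$. Such an atom holds if

- $Y$ is a skeleton, each of whose nodes lies in exactly one $X_a$, and
- the tree that labels $u$ by the letter $a$ with $e(u)\in X_a$ belongs to $L$.

We call MSO[$L$] *decidable* if its set of true sentences is decidable.

The map $e$ is determined by $Y$: the node $e(\varepsilon)$ is the least node of $Y$, and $e(ud)$ is the least node of $Y$ below $e(u)d$. So skeletons and their child relations are MSO-definable. As labels can be represented by set variables, decidability is the same as decidable satisfiability over labeled trees.

**Example 2.** If $L$ consists of the trees over $\{a,b,c\}$ with as many $a$'s as $b$'s, then MSO[$L$] can state that two disjoint sets have the same cardinality. If $L$ is regular, the new atom is MSO-definable.

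We now state the two conditions that govern decidability.

**Definition 3 (Syntactic preorder).** For guarded sets $A,B$ of terms over $V$, write $A\sqsubseteq B$ if, for all unary sets $C$ and $(C_x)_{x\in V}$,

$$C\,(B[\bar C])^\omega\subseteq L\quad\Longrightarrow\quad C\,(A[\bar C])^\omega\subseteq L .$$

Write $A\equiv B$ if $A\sqsubseteq B\sqsubseteq A$. We consider the following conditions on $L$.

- **(F)** *Finiteness.* The relation $\equiv$ has finitely many classes of guarded unary sets.
- **(C)** *Continuity.* Let $C$ be unary, and let $P_0\subseteq P_1\subseteq\cdots$ be guarded and unary. If $CP_n^\omega\subseteq L$ for all $n$, then $C(\bigcup_nP_n)^\omega\subseteq L$.

**Theorem 4.** *For every set $L$ of trees, the following are equivalent.*

1. *$L$ is regular.*
2. *MSO[$L$] is decidable.*
3. *Both $L$ and its complement satisfy (F) and (C).*

The implication from 1 to 2 is (R). The next three sections prove the other two.

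## 4 Violating Finiteness or Continuity Leads to Undecidability

Our plan is to use sets of terms as data values and $L$ as an equality test for them. However, a tree from $P^\omega$ needs infinitely many copies of $P$, and MSO cannot check that they agree. We therefore store copies densely and evaluate formulae in the manner of forcing.

#### Data Words and Arenas

A *data word* $\mathfrak D$ is a nonempty finite sequence of *items*. Each item has a positive integer *value*, and some items are *linked* to their successors. We view $\mathfrak D$ as a structure with the binary relations $\mathrm{Link}$ and $\mathrm{Same}$ (equal value).

A *layout* for $\mathfrak D$ gives each item a nonempty finite list of *registers*, and each register a nonempty finite or infinite list of *cells*. It also has a finite list of *spare cells*. Every cell holds a countable unary set. Cells of registers hold guarded sets, and the first spare cell holds $\{\square\}$.

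The *arena* of a layout is built recursively inside the binary tree. A list attached at a node $u$ has its entries at $u0,u10,u110,\dots$

- The root is a *hub*.
- At a hub $w$, attach the list of spare cells at $w0$ and the list of items at $w1$.
- At an item, attach its list of registers. At a register, attach its list of cells.
- At a cell, attach a list with one entry per term that it holds. This entry is the root of a copy of the term, called a *piece*.
- The $0$-child of every hole of a piece is again a hub.

So every hub carries a copy of the layout. Thanks to the first spare cell, every hub has a hub properly below it.

A tuple $\bar Z$ of sets marks the hubs, items, linked items, registers, cells, spare cells, roots of pieces, holes, and the inner nodes of pieces with each letter. The length of $\bar Z$ depends only on $\Sigma$. Ownership, such as the hub of a cell or the piece of a hole, is MSO-definable through nearest marked ancestors. All formulae of this section have $\bar Z$ as additional free variables and do not depend on the layout.

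Let $\downarrow w$ be the set of hubs below a hub $w$. A set of hubs is *dense below $w$* if it meets $\downarrow w'$ for all $w'\in{\downarrow}w$. It then meets each such $\downarrow w'$ in an infinite set. A *condition* is a nonempty set of hubs that is dense below each of its members. An *item selector* is a set of nodes containing exactly one item at each hub. We regard it as a function from hubs to the items of $\mathfrak D$. Register and cell selectors are defined likewise. All these notions are MSO-definable.

**Observation 5.** *A function with finite range on a condition $D$ is constant on some condition $D'\subseteq D$.*

*Proof.* Pick $w\in D$. If the first fiber is dense below $w$, intersect it with $\downarrow w$. Otherwise it misses some $\downarrow w'\subseteq{\downarrow}w$. Continue below $w'$ with the remaining fibers, whose union is dense there. ∎

Let $D$ be a condition and let $c_0,c_1,c_2$ be cell selectors, where $c_1$ avoids the spare cells. An *assembly* is a disjoint union $J=J_0\cup J_1\cup J_2$ of sets of piece roots with the following properties.

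- Each member of $J_i$ lies in the cell chosen by $c_i$ at a hub of $D$.
- $J$ has a least node, and this is the only member of $J_0$.
- For each hole of a piece in $J_i$, the members of $J$ properly below it have a least element. This element lies in $J_2$ if $i=1$, and in $J_1$ otherwise.

The inner nodes of the pieces of an assembly form a labeled skeleton. Hence an MSO[$L$] formula $\mathrm{Test}(c_0,c_1,c_2,D)$ can state that all assemblies yield trees in $L$.

**Observation 6.** *Let $B_0,B_1,B_2$ be unary sets, with $B_1$ guarded.*

- *(a) If, for each $i$, all cells chosen by $c_i$ on $D$ hold subsets of $B_i$, then every assembly yields a tree in $B_0(B_1B_2)^\omega$.*
- *(b) Suppose that, for each $i$ and each $s\in B_i$, the hubs of $D$ whose $c_i$-cell holds $s$ are dense below every member of $D$. Then every tree in $B_0(B_1B_2)^\omega$ arises from an assembly.*

*Proof.* Part (a) is immediate. For (b), follow a derivation from the top. By density, the next required term is available below each hole. ∎

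#### Testing Equality

**Lemma 7.** *Suppose that $L$ violates (F) or (C). Then there is an MSO[$L$] formula $\mathrm{Eq}(s,s',D)$ such that every data word has a layout with the following property. Whenever the item selectors $s,s'$ are constant on a condition $D$, the formula $\mathrm{Eq}(s,s',D)$ holds exactly if the selected items have the same value.*

*Proof.* Suppose that (F) fails, and let $n$ be the largest value in the data word. Take pairwise inequivalent guarded unary sets $P_1,\dots,P_n$. For $i<j$, take unary sets $C_{ij},C'_{ij}$ such that exactly one of $C_{ij}(P_iC'_{ij})^\omega$ and $C_{ij}(P_jC'_{ij})^\omega$ is contained in $L$. Each non-inclusion is witnessed by one derivation, which uses countably many terms. By discarding all terms not used in these witnesses, we may assume that all the sets are countable.

Give each item of value $i$ one register with one cell, holding $P_i$. Store all $C_{ij}$ and $C'_{ij}$ in spare cells. Let $\hat s$ be the cell selector determined by $s$. The formula $\mathrm{Eq}(s,s',D)$ says that, for all selectors $c,c'$ of spare cells, some condition $D'\subseteq D$ satisfies

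$$\mathrm{Test}(c,\hat s,c',D')\Leftrightarrow\mathrm{Test}(c,\hat s',c',D').$$

If the values agree, choose $D'$ on which $c,c'$ are constant and apply Observation 6. If the values are $i<j$, the constant selectors of $C_{ij}$ and $C'_{ij}$ make the two tests differ on every $D'$.

If (C) fails, then $\mathrm{Test}$ detects whether a selection of sets $P_n$ has bounded indices. We represent the value $k$ by $k$ registers and compare numbers of registers through boundedness. Appendix A gives the proof. ∎

**Proposition 8.** *If $L$ violates (F) or (C), then MSO[$L$] is undecidable.*

*Proof.* Let $\varphi$ be an equality-free first-order sentence over a binary predicate $E$. Replace each $E(x,y)$ by

$$\exists z\exists z'.\ \mathrm{Link}(z,z')\wedge\mathrm{Same}(z,x)\wedge\mathrm{Same}(z',y).$$

Write the result $\varphi^\circ$ using only $\neg,\wedge,\forall$, with $\neg\neg$ in front of every atom. If $\varphi$ is valid, so is $\varphi^\circ$.

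Suppose that $\varphi$ fails in a finite graph $G$. Form a data word $\mathfrak D$ with one item per vertex and one linked pair of items per edge, using the vertices as values. Mapping items to their values is surjective, and it preserves and reflects $E$. As $\varphi$ is equality-free, $\mathfrak D\not\models\varphi^\circ$.

We define MSO[$L$] formulae $D\Vdash\psi$. Here $D,D'$ range over conditions, and the variables of $\psi$ range over item selectors.

- $D\Vdash\mathrm{Link}(s,s')$ if $s(w)$ is linked to $s'(w)$ for all $w\in D$.
- $D\Vdash\mathrm{Same}(s,s')$ if $\mathrm{Eq}(s,s',D')$ for all $D'\subseteq D$.
- $D\Vdash\neg\psi$ if no $D'\subseteq D$ satisfies $D'\Vdash\psi$.
- $D\Vdash\psi\wedge\psi'$ if $D\Vdash\psi$ and $D\Vdash\psi'$.
- $D\Vdash\forall s.\psi$ if $D\Vdash\psi$ for all item selectors $s$.

Let $\varphi^*$ say that, for all $\bar Z$ admitting an item selector, every condition forces $\varphi^\circ$. This sentence is computable from $\varphi$.

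Suppose that $\varphi$ is valid. Take any $\bar Z$ admitting an item selector, whether or not it describes an arena. The clauses above define a Kripke model with a constant nonempty domain, whose worlds are the conditions under reverse inclusion. Since $\varphi^\circ$ is valid and in Gödel–Gentzen negative form, it is intuitionistically valid and thus forced at every world [19]. Hence $\varphi^*$ is true.

Now suppose that $\varphi$ has a finite countermodel. Let $\bar Z$ describe the arena that Lemma 7 provides for $\mathfrak D$. We claim:

> $D\Vdash\psi(\bar s)$ holds exactly if $\mathfrak D\models\psi(\bar\imath)$ whenever $\bar s$ has the constant value $\bar\imath$ on a condition $D'\subseteq D$.

We use induction on $\psi$. For doubly negated atoms, the claim follows from Lemma 7 and Observation 5. Conjunction is immediate. For negation, the induction hypothesis and Observation 5 show that some $D'\subseteq D$ forces $\psi$ exactly if $\bar s$ is constant on some $D'\subseteq D$ with a value satisfying $\psi$. For $\forall$, the "if" direction is immediate, and the "only if" direction uses constant selectors.

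By the claim, no condition forces $\varphi^\circ$. The set of all hubs is a condition, so $\varphi^*$ is false. Undecidability follows from (T). ∎

The atom for the complement of $L$ is definable in MSO[$L$]. So Proposition 8 proves the implication from 2 to 3 in Theorem 4.

## 5 Closed Sets of Terms

Throughout Sections 5 and 6, we assume that $L$ satisfies (F) and (C). Clearly, $A\subseteq B$ implies $A\sqsubseteq B$. For sets of trees, $X\sqsubseteq X'$ means that $CX'\subseteq L$ implies $CX\subseteq L$ for every unary $C$. In that case also $RX\sqsubseteq RX'$ for every unary $R$. The next lemma is proved in Appendix B.

**Lemma 9.**

- *(a) Let $S,S'$ be systems with the same vertices and exits. If $S(v)\sqsubseteq S'(v)$ for all $v$, then $[\![S]\!]_v\sqsubseteq[\![S']\!]_v$ for all $v$. In particular, substitution of guarded sets into guarded sets and the operation $P\mapsto P^\omega$ are monotone for $\sqsubseteq$.*
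- *(b) If $A_j\sqsubseteq B$ for all $j$ in an arbitrary index set, then $\bigcup_jA_j\sqsubseteq B$.*
- *(c) For every finite $V$, there are finitely many $\equiv$-classes of guarded sets over $V$.*

**Definition 10 (Closure).** For a guarded set $A$ over $V$, let $\mathrm{cl}(A)$ be the union of all guarded sets $B\sqsubseteq A$ over $V$. We call $A$ *closed* if $A=\mathrm{cl}(A)$. For sets of trees, we take $V=\emptyset$.

By Lemma 9, we have $\mathrm{cl}(A)\equiv A$, the set $\mathrm{cl}(A)$ is closed, and there are finitely many closed sets over each $V$. We will often use that $B\sqsubseteq A\subseteq X$ implies $B\subseteq X$ when $X$ is closed.

## 6 Tile Automata

We construct a regular language $K\subseteq L$ that contains all regular trees of $L$. Soundness is thus required for all trees, but completeness only for regular ones. Applying the construction to the complement as well will close the gap.

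#### Automaton Model

**Definition 11 (Tile).** A *tile* is a tuple $\tau=(a,X,M_0,M_1)$, where $a\in\Sigma$ and $X$ is a closed set of trees. The pair $(M_0,M_1)$ must be maximal under componentwise inclusion among the pairs of guarded unary sets with

$$a(M_0,M_1)^\omega\subseteq X. \tag{2}$$

We write $X_\tau$ for $X$. The guarded unary sets $U_{\tau,0}$ and $U_{\tau,1}$ are the values of the following one-vertex systems with exit $\square$:

$$y\mapsto a(M_0y\cup\{\square\},\,M_1y)\qquad\text{and}\qquad y\mapsto a(M_0y,\,M_1y\cup\{\square\}).$$

**Lemma 12.**

- *(a) There are finitely many tiles. Given $a$ and a closed $X$, every pair of guarded unary sets satisfying (2) extends to the pair of a tile.*
- *(b) Let $\tau=(a,X,M_0,M_1)$ be a tile and $R$ a guarded unary set. If $(U_{\tau,d}R)^\omega\subseteq X$, then $R\subseteq M_d$.*

*Proof.* (a) By Lemma 9(a), replacing both sets by their closures preserves (2). So maximal pairs consist of closed sets, and we can maximize among the finitely many pairs of closed sets.

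(b) Let $d=0$, the other case being symmetric. The set $(U_{\tau,0}R)^\omega$ is the value of the first system of Definition 11 with $\{\square\}$ replaced by $Ry$. It therefore equals $a(M_0\cup R,M_1)^\omega$. Maximality gives $R\subseteq M_0$. ∎

A tile $\tau'$ is a *$d$-successor* of $\tau$ if $U_{\tau,d}X_{\tau'}\subseteq X_\tau$. A nonempty word $\alpha=(\tau_1,d_1)\cdots(\tau_n,d_n)$ of tiles and directions is *good* if

$$(U_{\tau_1,d_1}\cdots U_{\tau_n,d_n})^\omega\subseteq X_{\tau_1}.$$

By Lemma 9, the $\equiv$-classes of guarded unary sets form a finite semigroup, and goodness depends only on $\tau_1$ and the class of the product. Hence the good words form a regular language.

Let $\Omega$ consist of the ω-words in which every infinite set of positions contains some $i<j$ such that the factor at positions $i,\dots,j-1$ is good. Then $\Omega$ is MSO-definable. A power $\alpha^n$ is good exactly if $\alpha$ is, so

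$$\beta\alpha^\omega\in\Omega\quad\Longrightarrow\quad\alpha\text{ is good}. \tag{3}$$

**Definition 13 (Tile automaton).** An *accepting run* on a tree $\xi$ assigns to each node $u$ a tile $\rho(u)$ with letter $\xi(u)$ such that

1. $X_{\rho(\varepsilon)}\subseteq L$,
2. $\rho(ud)$ is a $d$-successor of $\rho(u)$ for all $u$ and $d$, and
3. along every branch, the sequence of tiles and directions belongs to $\Omega$.

Let $K$ be the set of trees with an accepting run.

These requirements are MSO-definable, so $K$ is regular.

#### Completeness for Regular Trees

**Proposition 14.** *Every regular tree $\xi\in L$ belongs to $K$.*

*Proof.* Represent $\xi$ by a finite graph in which every vertex $v$ has a letter $a_v$, has children $v_0,v_1$, and unfolds to a tree $\xi_v$. By recording the parity of the depth, we ensure that $v_0,v_1\ne v$. Put $X_v=\mathrm{cl}(\{\xi_v\})$. Starting with $S(v)=\{a_v(v_0,v_1)\}$, we enlarge the system $S$ once at each vertex while maintaining

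$$\xi_w\in[\![S]\!]_w\subseteq X_w\qquad\text{for all }w. \tag{4}$$

To process $v$, let $\bar R$ be the current return sets to $v$. By (1) and (4), we have $a_v(R_{v_0},R_{v_1})^\omega\subseteq X_v$. Lemma 12(a) provides a tile $\tau_v=(a_v,X_v,M_0,M_1)$ with $R_{v_d}\subseteq M_d$. Obtain $S'$ by adding $U_{\tau_v,0}\,v_0$ and $U_{\tau_v,1}\,v_1$ to $S(v)$. By (1),

$$[\![S']\!]_v=\big(a_v(R_{v_0},R_{v_1})\cup U_{\tau_v,0}R_{v_0}\cup U_{\tau_v,1}R_{v_1}\big)^\omega\subseteq a_v(M_0,M_1)^\omega\subseteq X_v.$$

The first inclusion holds because $R_{v_d}\subseteq M_d$, so that every term in the union is composed of terms from $a_v(M_0,M_1)$. For any other vertex $w$,

$$[\![S']\!]_w\subseteq R_wX_v\sqsubseteq R_w\{\xi_v\}\subseteq[\![S]\!]_w\subseteq X_w.$$

As $X_w$ is closed, (4) is preserved.

Let $S$ now be the final system, and give each node of $\xi$ the tile of its vertex. We check the three requirements of Definition 13.

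1. We have $\mathrm{cl}(\{\xi\})\sqsubseteq\{\xi\}\subseteq L$, and hence $\mathrm{cl}(\{\xi\})\subseteq L$.
2. We have $U_{\tau_v,d}X_{v_d}\sqsubseteq U_{\tau_v,d}\{\xi_{v_d}\}\subseteq[\![S]\!]_v\subseteq X_v$, and $X_v$ is closed.
3. Any infinite set of positions on a branch contains two positions with the same vertex $v$. Let $P$ be the product of the sets $U_{\tau,d}$ along the closed walk between them. By the construction of $S$, we have $P^\omega\subseteq[\![S]\!]_v\subseteq X_v$. So this factor is good. ∎

#### Soundness for All Trees

In what follows, a *graph* has finitely many vertices, each with a letter. Its edges are labeled $0$ or $1$ and lead from vertices to vertices or exits. A vertex may have any number of outgoing edges. We read a graph as the system

$$q\mapsto\{a_q(q_0,q_1)\mid q\xrightarrow{0}q_0,\ q\xrightarrow{1}q_1\}.$$

A *cycle* is a nonempty closed walk. We first treat graphs in which all cycles are good.

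**Lemma 15.** *Let $G$ be a graph without exits or self-loops, and let each vertex $q$ carry a tile $\tau_q$ with letter $a_q$. Suppose that $\tau_{q'}$ is a $d$-successor of $\tau_q$ whenever $q\xrightarrow{d}q'$, and that every cycle spells a good word. Then $[\![G]\!]_q\subseteq X_{\tau_q}$ for all $q$.*

*Proof.* Let $\lambda$ be a partial map choosing an outgoing edge at some of the vertices. Obtain the system $G_\lambda$ from $G$ by setting $G_\lambda(q)=U_{\tau_q,d}\,q'$ whenever $\lambda$ chooses $q\xrightarrow{d}q'$. We prove $[\![G_\lambda]\!]_q\subseteq X_{\tau_q}$ for all $q$, by induction on the number of vertices outside the domain of $\lambda$. The lemma is the case of the empty map.

First let $\lambda$ be undefined at $q$. Write $\tau_q=(a,X,M_0,M_1)$, and let $\bar R$ be the return sets to $q$ in $G_\lambda$. Take any edge $q\xrightarrow{d}q'$, and extend $\lambda$ by this edge to $\lambda'$. The return sets do not change, so (1) and the induction hypothesis give

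$$(U_{\tau_q,d}R_{q'})^\omega=[\![G_{\lambda'}]\!]_q\subseteq X.$$

Since $q'\ne q$, the set $R_{q'}$ is guarded, and Lemma 12(b) yields $R_{q'}\subseteq M_d$. This holds for every edge leaving $q$. Therefore

$$[\![G_\lambda]\!]_q=(G(q)[\bar R])^\omega\subseteq a(M_0,M_1)^\omega\subseteq X.$$

Now let $\lambda$ be defined at $q$, and follow the chosen edges. We reach a vertex $p$ that is outside the domain of $\lambda$ or lies on a cycle of chosen edges. In the first case, the claim for $p$ has just been proved. In the second case, it holds because the cycle is good. The inclusions $U_{\tau,d}X_{\tau'}\subseteq X_\tau$ carry the claim back from $p$ to $q$. ∎

To pass to arbitrary runs, we remove the acceptance condition. Let $G$ be a graph whose vertices also have priorities. Let $\mathrm{Acc}_q$ be the set of terms with a derivation from $q$ in which every infinite path satisfies the parity condition.

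A *safe cover* of $G$ is a graph $H$ with the same exits, together with a map $h$ from its vertices to those of $G$. The map $h$, extended by the identity on exits, must preserve letters and labeled edges. Moreover, on the image of every cycle of $H$, the largest priority must be even. The next lemma is proved in Appendix C.

**Lemma 16.** *There is a safe cover $H$ of $G$ with vertices $b_q$ such that $h(b_q)=q$ and $\mathrm{Acc}_q\sqsubseteq[\![H]\!]_{b_q}$ for every vertex $q$ of $G$.*

**Proposition 17.** $K\subseteq L$.

*Proof.* By (P), take a deterministic parity automaton for $\Omega$, with initial state $p_0$ and transition function $\delta$. After adding a bit that flips at every step, it has no self-loops. We keep only its reachable states.

Let $G$ have as vertices the pairs $(\tau,p)$ of a tile and a state, with the letter of $\tau$ and the priority of $p$. Add a $d$-edge from $(\tau,p)$ to $(\tau',\delta(p,(\tau,d)))$ for every $d$-successor $\tau'$ of $\tau$. Every $\xi\in K$ belongs to $\mathrm{Acc}_q$ for some $q=(\tau,p_0)$ with $X_\tau\subseteq L$.

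Take $H$ from Lemma 16, and give each vertex the tile of its image. A cycle of $H$ spells a word $\alpha$ that loops at a reachable state with even largest priority. Hence $\beta\alpha^\omega\in\Omega$ for some $\beta$, and $\alpha$ is good by (3). The remaining hypotheses of Lemma 15 are inherited from $G$. Thus

$$\xi\in\mathrm{Acc}_q\sqsubseteq[\![H]\!]_{b_q}\subseteq X_\tau.$$

As $X_\tau$ is closed, we obtain $\xi\in X_\tau\subseteq L$. ∎

*Proof of Theorem 4.* It remains to show that 3 implies 1. Apply Propositions 14 and 17 to $L$ and to its complement. We obtain regular languages $K$ and $K'$ with $K\subseteq L$ and $K'\cap L=\emptyset$, whose union contains every regular tree. The complement of $K\cup K'$ is regular and contains no regular tree, so it is empty by (R). Hence $L=K$. ∎

## 7 Maximality for Automata and over Tree-Interpretable Classes

We first state the result for automaton models. A *relabeling* assigns to each letter a set of new letters, and acts on trees by choosing one of them at each node. The *padding* of $L$ consists of the trees over $\Sigma\cup\{\bot\}$ whose $\Sigma$-labeled nodes form a skeleton carrying a tree from $L$.

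**Corollary 18.** *Consider a family of tree languages given by finite descriptions. Suppose that it effectively contains the regular languages, is effectively closed under Boolean operations and relabelings, and is closed under padding. If its emptiness problem is decidable, then all its languages are regular.*

*Proof.* Let $L$ be in the family, and encode variable assignments as labels. Each atom $\mathsf L(Y,\bar X)$ defines a relabeling of the padding of $L$. The usual induction, with relabelings for quantifiers, translates MSO[$L$] formulae into descriptions. So MSO[$L$] is decidable, and Theorem 4 applies. ∎

None of complement, relabeling, and padding can be omitted.

- *Complement.* The Parikh–Muller tree automata of [13] define non-regular languages and meet all other requirements. Padding follows from their closure under inverse MSO-interpretations.
- *Relabeling.* Take the Boolean combinations of MSO sentences and of statements that two MSO-definable sets have equal size. They are expressible in ωMSO⋈BAPA, so their satisfiability is decidable [13].
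- *Padding.* MSO remains decidable with a fixed predicate for the nodes whose depth is a factorial [10, 11].

We turn to logics over arbitrary countable structures. An isomorphism-closed class $\mathcal K$ of relational structures gives a *generalized quantifier*. It takes a formula for a domain and formulae for the relations, possibly with parameters, and asserts that the structure they define belongs to $\mathcal K$. A class of structures is *tree-interpretable* if it is the image of all trees over some alphabet under an MSO-interpretation [13].

**Corollary 19.** *Let $\mathbb L$ extend MSO by a family of generalized quantifiers with computable syntax. The following are equivalent.*

1. *Satisfiability of $\mathbb L$ is decidable over every tree-interpretable class.*
2. *Satisfiability of $\mathbb L$ is decidable over some class containing the binary tree.*
3. *For every $\mathbb L$-sentence, one can compute an MSO sentence that is equivalent to it over labeled trees.*

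*Proof.* Clearly, 1 implies 2. Assume 2. MSO characterizes the binary tree up to isomorphism, so the $\mathbb L$-theory of this tree is decidable. Let an $\mathbb L$-sentence $\psi$ define the tree language $L$. We can define the atom $\mathsf L$ in $\mathbb L$ by relativizing $\psi$ to a skeleton and substituting its child relations and labels. Hence MSO[$L$] is decidable, and $L$ is regular by Theorem 4. An equivalent MSO sentence is found by enumeration, as equivalence is decidable.

Assume 3. Substitution and relativization translate an $\mathbb L$-sentence back along any MSO-interpretation. Convert the result to MSO and apply (R). This gives 1. ∎

In particular, $\mathbb L$ is decidable over the countable structures of treewidth at most $k$, for some $k\ge1$ and a signature with two binary predicates, only if it collapses to MSO over trees.

## 8 Showcase: Measuring Sets of Executions

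Theorem 4 reduces undecidability proofs to proofs of non-regularity. We illustrate this with properties that distinguish between uncountable sets of branches. For a tree $\xi$ over $\{a,b\}$, let $B(\xi)\subseteq\{0,1\}^\omega$ be the set of branches labeled only by $a$. These sets are exactly the topologically closed subsets of $\{0,1\}^\omega$.

**Corollary 20.** *Consider any notion of largeness for the sets $B(\xi)$ that is preserved under supersets. Suppose that $u\{v,v'\}^\omega$ is large whenever $v\ne v'$ have equal length, and that some uncountable $B(\xi)$ is not large. Then MSO[$L$] is undecidable for $L=\{\xi\mid B(\xi)\text{ is large}\}$.*

*Proof.* The set $B(\xi)$ is uncountable exactly if the nodes all of whose prefixes are labeled $a$ contain a skeleton. This is MSO-definable. If $L$ were regular, (R) would therefore give a regular tree $\xi\notin L$ with $B(\xi)$ uncountable.

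Consider the $a$-labeled part of a finite graph for $\xi$. It has uncountably many infinite paths from the root, so some reachable vertex has two distinct closed walks of equal length. Hence $B(\xi)$ contains a set $u\{v,v'\}^\omega$ and is large, a contradiction. ∎

Positive Hausdorff dimension and positive packing dimension are two such notions.

## 9 Conclusion

We have shown that a language of infinite trees can be added to MSO with relativization, while retaining decidability, exactly if it is regular. A decidable logic or automaton model that goes beyond MSO over trees must therefore give up a basic closure property, as ωMSO⋈BAPA does with negation. The proof also characterizes regularity without reference to automata or logic. Its essential feature is that sets of terms are substituted independently at different holes.

Our reduction uses recursive inseparability, so it does not determine the degree of MSO[$L$]. We leave open whether true arithmetic reduces to MSO[$L$] for every non-regular $L$.

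## References

1. A. Arnold. A syntactic congruence for rational ω-languages. *Theor. Comput. Sci.* 39, 1985.
2. V. Bárány, Ł. Kaiser, A. Rabinovich. Expressing cardinality quantifiers in monadic second-order logic over trees. *Fundam. Inform.* 100, 2010.
3. A. Blumensath. Regular tree algebras. *Log. Methods Comput. Sci.* 16(1), 2020.
4. M. Bojańczyk, E. Kelmendi, M. Skrzypczak. MSO+∇ is undecidable. *LICS*, 2019.
5. M. Bojańczyk, E. Kelmendi, R. Stefański, G. Zetzsche. Extensions of ω-regular languages. *LICS*, 2020.
6. M. Bojańczyk, B. Klin. A non-regular language of infinite trees that is recognizable by a sort-wise finite algebra. *Log. Methods Comput. Sci.* 15(4), 2019.
7. M. Bojańczyk, P. Parys, S. Toruńczyk. The MSO+U theory of (ℕ,<) is undecidable. *STACS*, 2016.
8. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem.* Springer, 1997.
9. T. Colcombet, A. Doumane, D. Kuperberg. Tree algebras and bisimulation-invariant MSO on finite graphs. *ICALP*, 2025.
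10. B. Courcelle, I. Walukiewicz. Monadic second-order logic, graph coverings and unfoldings of transition systems. *Ann. Pure Appl. Logic* 92, 1998.
11. C. C. Elgot, M. O. Rabin. Decidability and undecidability of extensions of second (first) order theory of (generalized) successor. *J. Symb. Log.* 31, 1966.
12. Y. Gurevich, S. Shelah. The monadic theory and the "next world". *Israel J. Math.* 49, 1984.
13. L. Herrmann, V. Peth, S. Rudolph. Decidable (ac)counting with Parikh and Muller: Adding Presburger arithmetic to monadic second-order logic over tree-interpretable structures. arXiv:2305.01962, 2023.
14. F. Klaedtke, H. Rueß. Monadic second-order logics with cardinalities. *ICALP*, 2003.
15. D. Kuperberg, D. Niwiński, P. Parys, M. Skrzypczak. Generalised quantifiers based on Rabin–Mostowski index. arXiv:2601.04739, 2026.
16. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969.
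17. M. O. Rabin. *Automata on Infinite Objects and Church's Problem.* AMS, 1972.
18. W. Thomas. Languages, automata, and logic. *Handbook of Formal Languages*, vol. 3, Springer, 1997.
19. A. S. Troelstra, D. van Dalen. *Constructivism in Mathematics*, vol. I, ch. 2. North-Holland, 1988.
20. G. Zetzsche, D. Kuske, M. Lohrey. On Boolean closed full trios and rational Kripke frames. *Theory Comput. Syst.* 60, 2017.

## A Testing Equality when Continuity Fails

We complete the proof of Lemma 7. Let $C$ and $P_0\subseteq P_1\subseteq\cdots$ violate (C). By keeping only the terms of one derivation of a tree outside $L$, we may assume that these sets are countable.

Store $C$ in the second spare cell. Give each item of value $k$ exactly $k$ registers, each with cells holding $P_0,P_1,\dots$ in this order. For a selector $f$ of non-spare cells, write $f(w)\in\mathbb N$ for the index of the selected cell within its register.

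#### Defining Boundedness

Let $c_\square$ and $c_C$ select the first and second spare cell at every hub. Let $\mathrm{Bd}(f,D)$ say that every condition $D'\subseteq D$ contains a condition $D''$ with $\mathrm{Test}(c_C,f,c_\square,D'')$.

**Claim.** *$\mathrm{Bd}(f,D)$ holds exactly if every hub $w$ below a member of $D$ has some $w'\in{\downarrow}w$ such that $f$ is bounded on $D\cap{\downarrow}w'$.*

*Proof.* For "if", take a condition $D'\subseteq D$, some $w\in D'$, and a corresponding $w'$. Then $D''=D'\cap{\downarrow}w'$ is a condition on which $f\le n$ for some $n$. By Observation 6(a), all its assemblies yield trees in $CP_n^\omega\subseteq L$.

For "only if", suppose that $w$ has no such $w'$. Enumerate $\downarrow w$ as $w_0,w_1,\dots$ and choose $u_i\in D\cap{\downarrow}w_i$ with $f(u_0)<f(u_1)<\cdots$. The $u_i$ form a condition $D'$. On any condition $D''\subseteq D'$ and for any $n$, we have $f\ge n$ with finitely many exceptions. By Observation 6(b), the assemblies over $D''$ yield all of $C(\bigcup_nP_n)^\omega$. So $\mathrm{Test}$ fails on every such $D''$. ∎

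In particular, $\mathrm{Bd}(f,D)$ depends only on the numbers $f(w)$ for $w\in D$.

#### Comparing Numbers of Registers

A *setting* for an item selector $s$ chooses one cell in each register of $s(w)$, at every hub $w$. A setting $F$ and a selector $r$ of registers of $s$ determine a cell selector $F_r$. Let $\mathrm{Le}(s,s',D)$ say:

> For every setting $F$ for $s$, there is a setting $F'$ for $s'$ with the following property. For every selector $r$ of registers of $s$, there is a selector $r'$ of registers of $s'$ such that $\mathrm{Bd}(F_r,D')\Leftrightarrow\mathrm{Bd}(F'_{r'},D')$ for all conditions $D'\subseteq D$.

Suppose that $s,s'$ are constant on $D$ and select items of values $k,k'$. We show that $\mathrm{Le}(s,s',D)$ holds exactly if $k\le k'$. Then $\mathrm{Le}(s,s',D)\wedge\mathrm{Le}(s',s,D)$ is the required formula $\mathrm{Eq}$.

If $k\le k'$, let $F'$ copy the indices of $F$ into the first $k$ registers on $D$, and let $r'$ copy $r$ there.

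Conversely, assume $\mathrm{Le}(s,s',D)$ and fix $w_0\in D$. On $D$, a setting $F$ assigns a vector from $\mathbb N^k$ to each hub. Choose $F$ so that each vector occurs on a subset of $D$ that is dense below $w_0$. To do so, enumerate the pairs $(w,\bar n)\in{\downarrow}w_0\times\mathbb N^k$, and assign $\bar n$ to a fresh member of $D\cap{\downarrow}w$.

Take the promised $F'$. For $1\le l\le k$, let $f_l$ be the selector that $F$ induces on the $l$-th register, and let $g_l=F'_{r'}$ be its promised partner. We observe:

> $(*)$ Suppose that one of $f_l,g_l$ is bounded on a set $N\subseteq D$. Then every $w\in{\downarrow}w_0$ has some $w'\in{\downarrow}w$ such that the other is bounded on $N\cap{\downarrow}w'$.

Indeed, if $N$ is not dense below $w$, choose $w'$ so that the intersection is empty. Otherwise $N\cap{\downarrow}w$ is a condition, and we apply the Claim to both functions.

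Put $m_0=0$. Starting at $w_0$, we move to lower hubs by applying $(*)$ twice for each $l=1,\dots,k$.

1. Move to a hub below which $f_l<n_l$ on $\{u\in D\mid g_l(u)\le m_{l-1}\}$, for some $n_l$.
2. Move to a hub below which $g_l\le m_l$ on $\{u\in D\mid f_l(u)=n_l\}$, for some $m_l\ge m_{l-1}$.

Below the last hub, some $u\in D$ carries the vector $(n_1,\dots,n_k)$. It satisfies $m_{l-1}<g_l(u)\le m_l$ for every $l$. So $F'$ has $k$ distinct indices in its $k'$ registers at $u$, which gives $k\le k'$. ∎

## B Properties of the Syntactic Preorder

We prove Lemma 9. By associativity, $A\sqsubseteq B$ implies $A[\bar N]\sqsubseteq B[\bar N]$ for arbitrary sets $N_x$ of terms.

**(a)** First let $S,S'$ have no exits. We show that, for every set $Z$ of terms over the vertices,

$$Z\big[w:=[\![S']\!]_w\big]_w\subseteq L\quad\Longrightarrow\quad Z\big[w:=[\![S]\!]_w\big]_w\subseteq L. \tag{5}$$

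Changing one vertex at a time, we may assume that the systems differ only at $v$. They then have the same return sets $\bar R$ to $v$. By (1), the two sets in (5) are $Z[\bar R]\,(S'(v)[\bar R])^\omega$ and $Z[\bar R]\,(S(v)[\bar R])^\omega$. So (5) is an instance of $S(v)\sqsubseteq S'(v)$.

In general, fix a vertex $v$, a unary set $C$, and a unary set $C_x$ for each exit $x$. In both systems, substitute $C_xv$ for every exit $x$. This preserves $\sqsubseteq$ at all vertices. The new systems have no exits, and their values at $v$ are $([\![S]\!]_v[\bar C])^\omega$ and $([\![S']\!]_v[\bar C])^\omega$. Applying (5) with $Z=Cv$ proves $[\![S]\!]_v\sqsubseteq[\![S']\!]_v$. The special cases follow because substitutions and ω-powers are values of systems.

**(b)** The empty union is trivial. Let $A_1,A_2\sqsubseteq B$, and suppose that $C(B[\bar C])^\omega\subseteq L$. Consider the systems on the vertices $z_1,z_2$ given by

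$$S(z_i)=A_i[\bar C]\,\{z_1,z_2\},\qquad S'(z_i)=B[\bar C]\,\{z_1,z_2\}.$$

Applying (5) with $Z=C\{z_1,z_2\}$ yields $C((A_1\cup A_2)[\bar C])^\omega\subseteq L$. This settles finite unions.

For a countable union, apply (C) to the sets $P_n=(A_0\cup\dots\cup A_n)[\bar C]$. Arbitrary unions reduce to countable ones, since each derivation uses countably many terms.

**(c)** The *type* of a unary set $C$ records whether $\square\in C$, together with the $\equiv$-class of the guarded set $C^+=C\setminus\{\square\}$. By (F), there are finitely many types.

We can form $A[\bar C]$ in two steps. First replace each $x$ by $\{z_x,\square\}$ if $\square\in C_x$, and by $\{z_x\}$ otherwise, where $z_x$ is fresh. Then replace each $z_x$ by $C_x^+$. By (a), the class of $A[\bar C]$ depends only on $A$ and the types of the $C_x$.

Hence $A$ induces a function from $V$-tuples of types to classes of guarded unary sets. By Definition 3, sets that induce the same function are equivalent. There are finitely many such functions. ∎

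## C Eliminating the Parity Condition

We prove Lemma 16 by induction on the number of vertices of $G$. If there are none, there is nothing to show.

Let $\sigma$ be a vertex of largest priority, and obtain $G'$ by turning $\sigma$ into an exit. For $q\ne\sigma$, let $F_q$ be the set $\mathrm{Acc}_q$ computed in $G'$. Put $F_\sigma=G(\sigma)[q:=F_q]_{q\ne\sigma}$. Cutting accepting derivations of $G$ at the first occurrences of $\sigma$ properly below the root gives

$$\mathrm{Acc}_q=F_q[\sigma:=\mathrm{Acc}_\sigma]\qquad\text{for all }q. \tag{6}$$

The induction hypothesis provides a safe cover of $G'$ with vertices $b_q$ for $q\ne\sigma$. Add a vertex $b_\sigma$ over $\sigma$. For each edge $\sigma\xrightarrow{d}q$ of $G$, give $b_\sigma$ a $d$-edge to $b_q$ if $q$ is a vertex of $G'$, and to the exit $q$ otherwise. Call the result $H'$. No edge enters $b_\sigma$, so there are no new cycles. By Lemma 9(a), the sets $F'_q=[\![H']\!]_{b_q}$ satisfy $F_q\sqsubseteq F'_q$ for all $q$.

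Next we construct a safe cover $H''$ of $G$ with a vertex $b$ over $\sigma$ such that $\mathrm{Acc}_\sigma\sqsubseteq[\![H'']\!]_b$.

*Case 1: the priority of $\sigma$ is even.* Then $\mathrm{Acc}_\sigma$ is the value of the one-vertex system $\sigma\mapsto F_\sigma$. Obtain $H''$ from $H'$ by redirecting all edges into the exit $\sigma$ to $b=b_\sigma$. Every new cycle visits $b_\sigma$, so the cover is safe. Its value at $b$ is that of $\sigma\mapsto F'_\sigma$, and Lemma 9(a) applies.

*Case 2: the priority of $\sigma$ is odd.* No path of an accepting derivation visits $\sigma$ infinitely often. By well-founded induction on the occurrences of $\sigma$, the set $\mathrm{Acc}_\sigma$ is contained in every set $Z$ with $F_\sigma[\sigma:=Z]\subseteq Z$.

Put $Z_0=\emptyset$ and $Z_{n+1}=F'_\sigma[\sigma:=Z_n]$. This sequence is increasing, so Lemma 9(c) gives some $n\ge1$ with $Z_{n+1}\sqsubseteq Z_n$. Then

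$$F_\sigma[\sigma:=\mathrm{cl}(Z_n)]\sqsubseteq F'_\sigma[\sigma:=Z_n]=Z_{n+1}\sqsubseteq Z_n.$$

So the left-hand side is contained in $\mathrm{cl}(Z_n)$. It follows that $\mathrm{Acc}_\sigma\subseteq\mathrm{cl}(Z_n)\sqsubseteq Z_n$.

Let $H''$ consist of $n$ copies of $H'$. In each copy but the last, redirect the edges into $\sigma$ to the vertex $b_\sigma$ of the next copy. In the last copy, delete these edges. This creates no new cycles. The vertex $b=b_\sigma$ of the first copy has value $Z_n$.

In both cases, obtain $H$ by adding to $H''$ a fresh copy of $H'$ whose edges into $\sigma$ are redirected to $b$. Again there are no new cycles. By (6) and Lemma 9(a), the vertices $b_q$ of the fresh copy satisfy

$$\mathrm{Acc}_q\sqsubseteq F'_q\big[\sigma:=[\![H'']\!]_b\big]=[\![H]\!]_{b_q}.\qquad∎$$
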